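\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ls}{\lambda_\star}
\newcommand{\Fs}{F^\star}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Link}{\textsc{Link}}
\newcommand{\Fan}{\textsc{Fan}}
\newcommand{\one}{\mathbf{1}}

\title{Augmenting the Algebraic Connectivity of Graphs\\ Beyond the Quadratic Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a weighted graph $G$ on $n$ vertices, a set $E_W$ of candidate edges and an integer $k$, we want to add $k$ candidate edges to $G$ so as to maximise its algebraic connectivity. Write the optimum as $\ls\Delta$, where $\Delta$ bounds the degrees. For general candidate sets, the best guarantee known with $O(k)$ edges has been $\Omega(\ls^2\Delta)$ since 2010. We show that, up to a polylogarithmic factor, the exponent $2$ can be lowered to any constant greater than $1$, but not to $1$.
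\begin{itemize}
\item For every fixed $q$, a randomised polynomial-time algorithm adds $O(qk)$ unit-weight edges and achieves algebraic connectivity $\ls^{1+1/q}\Delta/\mathrm{polylog}(n)$.
\item For every constant $C$ there is $\delta>0$ such that it is NP-hard to achieve $n^{-\delta}\ls^{1+\delta}\Delta$ with $Ck$ edges. In particular, there is no constant-factor approximation with $O(k)$ edges unless $\mathrm{P}=\mathrm{NP}$.
\end{itemize}
\end{abstract}

\section{Introduction}

The algebraic connectivity $\lambda_2(L_G)$ of a graph $G$ is the second smallest eigenvalue of its Laplacian. It controls the expansion of $G$ and the mixing of random walks on it. When a network is poorly connected and only certain new links can be built, it is natural to ask which few of them raise $\lambda_2$ the most.

We study this question in the setting of \cite{GB06,KMST10,MPS20}. The input is a base graph $G=(V,E,w)$ with $n$ vertices, a candidate graph $W=(V,E_W)$ with $E\cap E_W=\emptyset$, and an integer $k\ge1$. The weighted degrees of $G$ and the degrees of $W$ are at most $\Delta\geq1$. We assume that $\Delta$, the weights and their reciprocals are bounded by a fixed polynomial in $n$. As in the relaxations used in those papers, a candidate edge has weight at most $1$, so the optimum is
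\[
\ls\Delta\triangleq\max\{\lambda_2(L_{G+F}) : F\subseteq E_W,\ |F|\le k\},
\]
where the edges of $F$ have unit weight.

Kolla, Makarychev, Saberi and Teng~\cite{KMST10} find $O(k)$ weighted edges achieving $\Omega(\ls^2\Delta)$. Manghiuc, Peng and Sun~\cite{MPS20} obtain the same bound with $O(qk)$ edges when $\ls\ge n^{-1/q}$, and their algorithm runs in almost-linear time for small $k$. The approximation ratio of both is $O(1/\ls)$, which can be a large polynomial in $n$. Our main result replaces it by an arbitrarily small power of $1/\ls$, up to a polylogarithmic factor, for all $k$ and $\ls$.

\begin{theorem}\label{thm:main}
For every fixed integer $q\ge1$ there are a constant $c(q)$ and a randomised algorithm running in $n^{O(q)}$ time that, with high probability, finds $F\subseteq E_W$ such that $|F|=O(qk)$ and
\[
\lambda_2(L_{G+F})\ \ge\ \frac{\ls^{1+1/q}\,\Delta}{(\log n)^{c(q)}} .
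\]
\end{theorem}

The added edges have unit weight. Scaling them down to total weight $k$ loses only a factor $O(q)$. A non-zero $\ls$ is at least $1/\mathrm{poly}(n)$, so the theorem gives an $n^{\varepsilon}$-approximation with $O(k/\varepsilon)$ edges for every fixed $\varepsilon>0$.

One would like a constant-factor approximation with $O(k)$ edges. Yalamanchili and Bhaskara~\cite{YB26} recently gave one for the case where $G$ is unweighted and \emph{every} non-edge is a candidate. Our second result rules this out in general, and shows that the number of edges in Theorem~\ref{thm:main} must grow with $q$.

\begin{theorem}\label{thm:hard}
For every constant $C\ge1$ there is $\delta\geq e^{-O(C)}$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always finds at most $Ck$ candidate edges, with arbitrary weights, whose addition gives algebraic connectivity at least $n^{-\delta}\ls^{1+\delta}\Delta$. The same holds for randomised algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
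\end{theorem}

Thus $O(k)$ edges allow the ratio $n^\varepsilon$ for every $\varepsilon>0$, but not $n^{o(1)}$. Three questions remain open. With $Ck$ edges, we only locate the best exponent of $\ls$ between $1+e^{-O(C)}$ and $1+O(1/C)$. We do not know whether the polylogarithmic factor is necessary; because of it, the bound of \cite{KMST10} remains better when $\ls$ exceeds some inverse power of $\log n$. Finally, our running time is polynomial, but not almost-linear as in \cite{MPS20}.

\subsection{Our techniques}

The algorithms of \cite{KMST10,MPS20} round the \textsf{SDP} of \cite{GB06}. That relaxation can spread its budget thinly over many edges, whereas a single edge is useful only to the extent that current can reach its ends. We work with flows instead, and group them into $O(q)$ levels whose values are powers of a parameter $M$.

\paragraph*{A routing oracle.}
We show that any undirected flow can be rearranged, with polylogarithmic congestion, into a series--parallel structure with one layer per level. A recursive algorithm can then compete with the best such structure.

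\paragraph*{A hierarchy of links.}
We put a token on every vertex. At each level, tokens are either linked to each other in a cut-matching game, or gathered in groups of $M$ to form a token of the next level. The resulting links certify a large spectral gap, but use about $Mk$ candidate edges.

\paragraph*{Sparsifying the hierarchy.}
For each level we buy a \emph{skeleton} of $4k$ edges that brings the ends of many links close together in effective resistance. Every link then has a small leverage score, and a random sample of the links of total cost $k$ suffices. All the powers of $M$ are lost once, and only polylogarithmic factors accumulate over the levels.

\subsection{Other related work}

Maximising $\lambda_2$ exactly is NP-hard~\cite{Mos08}; we know of no earlier hardness of approximation. Lau and Zhou~\cite{LZ20} give near-optimal spectral network design when the budget is $\Omega(n)$, and Jambulapati, Reis and Tian~\cite{JRT23} give nearly-linear time sparsification under a trace bound. Chan et al.~\cite{CLSWZ19} study network design for a single effective resistance.

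We borrow several ideas. Certifying a spectral gap by length-weighted flows is classical~\cite{Kah97}. Aggregating demand in stages comes from buy-at-bulk network design~\cite{MMP08}, recursive greedy selection from \cite{CCC99}, buying one tree per level from the priority Steiner tree problem~\cite{CNS04}, and sampling by leverage scores from \cite{SS11}. The reduction in Theorem~\ref{thm:hard} follows the approach that Chuzhoy, Gupta, Naor and Sinha~\cite{CGNS08} introduced for priority Steiner tree.

\section{Preliminaries}

\subsection{Notation}

The notation $\tO(\cdot)$ hides factors $(\log n)^{a}$, where $a$ may depend on $q$. For an edge $e$ oriented from $a$ to $b$ we write $\nabla_e x\triangleq x_a-x_b$. For $Z\subseteq E_W$ let $Q_Z(x)\triangleq x^{\intercal}L_{G+Z}\,x$. The effective resistance $R_Z(a,b)$ is the least $R$ such that $(x_a-x_b)^2\le R\cdot Q_Z(x)$ for all $x$. It satisfies the triangle inequality, and does not increase as $Z$ grows. For a finite set $T$ let $\Var_T(y)\triangleq\min_{z\in\mathbb R}\sum_{a\in T}(y_a-z)^2$. For a multiset $A$ of vertices, $\one_A$ is its vector of multiplicities.

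Flows live in undirected graphs with capacities $u_e$, and the divergence of a flow is its vector of net outflows. The \emph{congestion} of a family $\mathcal F$ of flows is $\max_e\sum_{f\in\mathcal F}|f_e|/u_e$.

\subsection{Useful facts}

\begin{lemma}[Matrix Chernoff bound, \cite{Tro12}]\label{lem:chernoff}
There is a constant $c_0$ with the following property. Let $A\succeq0$ be fixed, let $X_i\succeq 0$ be independent random $n\times n$ matrices, and let $S=A+\sum_i\mathbf E[X_i]$. If always $X_i\preceq S/(c_0\log n)$, then $\frac12S\preceq A+\sum_iX_i\preceq\frac32S$ with probability at least $1-1/n$.
\end{lemma}

\begin{lemma}[\cite{Rac02}]\label{lem:racke}
Every connected undirected capacitated graph on at most $n$ vertices has a laminar family $\mathcal C$ of vertex sets with the following property. If, for every $X\in\mathcal C$, a multicommodity demand separated by $X$ is at most the capacity leaving $X$, then the demand can be routed fractionally with congestion $O(\log^3n)$.
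\end{lemma}

\begin{lemma}[Cut-matching game, \cite{KRV09}]\label{lem:krv}
Let $|T|\le n$. There is a randomised polynomial-time strategy that plays $O(\log^3n)$ rounds. In each round it announces two disjoint subsets of $T$ of equal size, and receives an arbitrary perfect matching between them. With high probability, $\Var_T(y)\le O(\log^2n)\sum_{\{a,b\}}(y_a-y_b)^2$ for all $y$, where the sum is over all matched pairs.
\end{lemma}

For even $|T|$, the game of \cite{KRV09} gives edge expansion $1/2$ in $O(\log^2|T|)$ rounds. The form above follows from Cheeger's inequality after $O(\log n)$ repetitions. For odd $|T|\ge3$, play on two different subsets of size $|T|-1$.

We also use multiplicative weights~\cite{AHK12} in the following form.

\begin{lemma}\label{lem:mwu}
In a graph with $m$ edges, start with weights $p_e=1$ and write $\bar p=p/\sum_ep_e$. In step $t$, a family $\mathcal F_t$ of congestion at most $\alpha$ is chosen, and $p_e$ is multiplied by $1+z_e/\alpha$, where $z_e=\sum_{f\in\mathcal F_t}|f_e|/u_e$. Let $\eta_t=\langle\bar p,z\rangle$, computed before the update. Then the union of the families has congestion at most $\alpha\log_2m+2\sum_t\eta_t$.
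\end{lemma}
\begin{proof}
Step $t$ multiplies $\sum_ep_e$ by at most $e^{\eta_t/\alpha}$, and multiplies each $p_e$ by at least $2^{z_e/\alpha}$.
\end{proof}

\section{From the spectral gap to flows}\label{sec:flows}

Let $D$ be a parameter with $3\le D\le\mathrm{poly}(n)$, and set
\[
M\triangleq\left\lceil\max\{D^{1/(14q)},(\log n)^{b}\}\right\rceil,\qquad J\triangleq14q+16,\qquad \theta_j\triangleq M^j\quad(-J\le j\le J).
\]
We assume that $n$ exceeds a constant depending on $q$, as otherwise exhaustive search suffices. Then $\log M=O(\log n)$, and no factor hidden by $\tO$ below depends on $b$. We choose the constant $b=b(q)$ so large that all these factors are at most $M/100$.

Until Section~\ref{sec:main} we work with a rescaled instance, in which the candidate edges have a common weight that need not be $1$.

\begin{assumption}\label{ass}
In $G+W$, all weights are at least $M^{-16}$ and all weighted degrees are at most $D$. There is $\Fs\subseteq E_W$ with $|\Fs|\le k$ and $\lambda_2(L_{G+\Fs})\ge1$.
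\end{assumption}

\subsection{The network}

The \emph{network} is a multigraph on $V$. Each of its edges $e$ has a capacity $u_e$, a length $\ell_e$, a cost $c_e$ and a set $Z(e)\subseteq E_W$ of underlying candidate edges. Let $h\triangleq1+\ln n$. Initially, an edge of $G+W$ of weight $w$ has one \emph{copy} for every $\ell=2^i/D<8h$ with integer $i\geq0$. This copy has length $\ell$ and capacity $w\ell$. Copies of a base edge have cost $0$ and $Z(e)=\emptyset$. Copies of a candidate edge have cost $1$, and $Z(e)$ consists of that edge. Each edge has $O(\log n)$ copies, and their capacities lie in $[\theta_{-J},\theta_J/2)$.

The \emph{volume} and \emph{cost} of a flow $f$ are $\vol(f)\triangleq\sum_e\ell_e|f_e|$ and $c(f)\triangleq\sum_{e:f_e\ne0}c_e$.

\begin{lemma}\label{lem:electrical}
Let $d\in\mathbb Z^V$ satisfy $d\perp\one$ and $\|d\|_\infty\le2$. There is a flow with divergence $d$, congestion at most $2$ and volume at most $5h\|d\|_1$, whose values are multiples of $\theta_{-J}$. It uses only edges of $G+\Fs$, and at most one copy of each.
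\end{lemma}
\begin{proof}
Let $L=L_{G+\Fs}$ and $\phi=L^\dagger d=\int_0^\infty e^{-tL}d\,\mathrm dt$. Since $e^{-tL}$ is doubly stochastic and $\lambda_2(L)\ge1$, we have $\|e^{-tL}d\|_p\le\min\{1,\sqrt n\,e^{-t}\}\|d\|_p$ for $p\in\{1,\infty\}$. Hence $\|\phi\|_p\le h\|d\|_p$, and in particular $|\nabla_e\phi|\le4h$.

Send the current $w_e\nabla_e\phi$ through the shortest copy of $e$ whose length is at least $|\nabla_e\phi|$. This respects the capacity, and the length of the copy is at most $2|\nabla_e\phi|+1/D$. The volume is therefore at most
\[
2\sum_ew_e(\nabla_e\phi)^2+\frac1D\sum_ew_e|\nabla_e\phi|\le2\phi^\intercal d+\|\phi\|_1\le5h\|d\|_1.
\]
Now round the capacities of these copies up to multiples of $\theta_{-J}$, which at most doubles them, and apply the integrality of minimum-cost flows.
\end{proof}

\subsection{Links}

A \emph{level-$j$ link} $g$ is a flow of value $\theta_j$ from a vertex $a$ to a vertex $b$. We write $\theta_g\triangleq\theta_j$ and $\nabla_gx\triangleq x_a-x_b$. Its \emph{length} is $\ell_g\triangleq\vol(g)/\theta_g$, and $Z(g)$ is the union of the sets $Z(e)$ over its support. If $a=b$ we take the zero flow, which we ignore in the sums below.

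The algorithm enlarges the network by some of the links it finds. Such a link $g$ becomes an edge $\{a,b\}$ with capacity $\theta_g$, length $\ell_g$, cost $c(g)$ and underlying set $Z(g)$. Thus $|Z(g)|\le c(g)$ for every link. There will be at most $J$ enlargements, each by a family of $O(n)$ links of congestion $\tO(1)$ in the network at that time.

\begin{lemma}\label{lem:realise}
Let $Z\subseteq E_W$, and let $\mathcal L$ be a family of links of congestion $\tO(1)$. Then, for all $x\in\mathbb R^V$,
\[
\sum_{e:\,Z(e)\subseteq Z}\frac{u_e}{\ell_e}(\nabla_ex)^2\le\tO(1)\,Q_Z(x),\qquad
\sum_{g\in\mathcal L:\,Z(g)\subseteq Z}\frac{\theta_g}{\ell_g}(\nabla_gx)^2\le\tO(1)\,Q_Z(x).
\]
\end{lemma}
\begin{proof}
The first bound holds for the initial network, since $u_e/\ell_e$ is the weight of the copied edge. For a link $g$ we have $\theta_g\nabla_gx=\sum_eg_e\nabla_ex$, so by the Cauchy--Schwarz inequality
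\[
\frac{\theta_g}{\ell_g}(\nabla_gx)^2\le\sum_e\frac{|g_e|}{u_e}\cdot\frac{u_e}{\ell_e}(\nabla_ex)^2 .
\]
Summing over $g$ shows that the first bound implies the second. The second bound, applied to an enlargement, gives the first bound for the enlarged network. Induction over the enlargements finishes the proof.
\end{proof}

\section{A routing oracle}

We first show that every flow can be given a recursive structure, and then give an algorithm that competes with all such structures.

\subsection{Routes}

\begin{definition}
A \emph{level-$j$ route} is a possibly empty walk, each of whose steps is either an edge of the network, which is said to \emph{occur at level $j$}, or a level-$j$ bundle. For $j>-J$, a \emph{level-$j$ bundle} between $a$ and $b$ consists of $M$ level-$(j-1)$ routes between $a$ and $b$. There are no level-$(-J)$ bundles.
\end{definition}

Unfolding a family of routes gives a multiset of occurrences. An occurrence of $e$ at level $i$ contributes $\theta_i$ to the \emph{load} of $e$, $\theta_i\ell_e$ to the \emph{volume}, and $c_e$ to the \emph{cost}. A family is \emph{acyclic} if its steps, directed along the walks, form an acyclic digraph. Routes are used only in the analysis.

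\begin{lemma}\label{lem:match}
There is $\beta=O(\log^3n)$ with the following property. Let $\Gamma$ be a multigraph on $V$ with an orientation whose out-degrees minus in-degrees equal $M(\one_A-\one_B)$. Then there are a perfect matching between the multisets $A$ and $B$, and $M$ paths in $\Gamma$ for each matched pair, such that every edge lies on at most $\beta$ of the paths.
\end{lemma}
\begin{proof}
Treat each component separately, and merge parallel edges into one edge of integer capacity. Take the family $\mathcal C$ of Lemma~\ref{lem:racke}, together with the whole component. Go through its sets from the smallest to the largest, and in each set match as many unmatched members of $A$ with unmatched members of $B$ as possible. A set $X\in\mathcal C$ then separates exactly $|\one_A(X)-\one_B(X)|$ pairs. By the orientation, at least $M$ times as many edges leave $X$. So demand $M$ for every pair can be routed with congestion $O(\log^3n)$.

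Draw $M$ independent paths for each pair from this routing. By the Chernoff bound and a union bound over the at most $n^2$ merged edges, the congestion remains $O(\log^3n)$ with positive probability. Finally, spread the paths evenly over parallel edges.
\end{proof}

\begin{lemma}\label{lem:decompose}
Let $f$ be a flow with divergence $\theta_j(\one_A-\one_B)$ whose values are multiples of $\theta_{-J}$. Write $|f_e|=\sum_{i=-J}^jf_{e,i}\theta_i$ with integers $f_{e,i}\geq0$, where $f_{e,i}<M$ for $i<j$. There is an acyclic family of level-$j$ routes matching $A$ to $B$ in which $e$ occurs at level $i$ at most $\beta^{j-i}f_{e,i}$ times.
\end{lemma}
\begin{proof}
For $j=-J$ this is the path decomposition of an integral flow. For $j>-J$, write $f=f'+f''$, where $f'_e=\pm f_{e,j}\theta_j$ has the sign of $f_e$. The divergence of $f''$ is a multiple of $\theta_j$, say $\theta_{j-1}M(\one_{A'}-\one_{B'})$. Apply the induction hypothesis to $f''$, and regard the resulting level-$(j-1)$ routes as the edges of a multigraph $\Gamma$. A path in $\Gamma$ is again a level-$(j-1)$ route. Hence Lemma~\ref{lem:match} gives level-$j$ bundles matching $A'$ to $B'$, and multiplies the number of occurrences by at most $\beta$.

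These bundles, together with $f_{e,j}$ arcs along each edge $e$ in the direction of $f$, form a digraph with divergence $\one_A-\one_B$. Delete directed cycles and decompose the rest into paths.
\end{proof}

Let $\sigma\triangleq2\beta^{2J}=\tO(1)$. A route, or a family of routes, is \emph{admissible} if every edge $e$ has load at most $\sigma u_e$. Lemma~\ref{lem:decompose} turns a flow of congestion $2$ into an admissible family, and multiplies the volume by at most $\sigma$.

\subsection{The oracle}

Given $\pi_e>0$ and $\kappa>0$, the \emph{price} of a link $g$ is $\sum_e\pi_e|g_e|+\kappa\,c(g)$. The price of a route is defined in the same way from its loads and its cost. The price of a family is the sum of the prices of its members.

\begin{theorem}\label{thm:oracle}
There are $\alpha=\tO(1)$ and two procedures, running in $n^{O(q)}$ time, with the following guarantees for all prices.
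\begin{enumerate}
\item $\Link(j,a,b)$ returns a level-$j$ link from $a$ to $b$. Its price is at most $\alpha$ times that of every admissible level-$j$ route from $a$ to $b$.
\item $\Fan(j,v,Y)$ returns $M$ level-$j$ links from $v$ to distinct members of the multiset $Y$. Their price is at most $\alpha$ times that of every admissible family of $M$ level-$j$ routes from $v$ to distinct members of $Y$.
\end{enumerate}
Every answer has congestion at most $\alpha$. A procedure may give no answer only if no such route or family exists.
\end{theorem}
\begin{proof}
We construct $\Link$ at level $j$ with a factor $\alpha_j$, and $\Fan$ at level $j$ with a factor $\alpha_{j+1}$. Here $\alpha_{-J}=\sigma$ and $\alpha_{j+1}=O(\sigma\log n)\,\alpha_j$.

\emph{The procedure $\Link$.} Form an auxiliary graph whose edges are level-$j$ links. It contains every network edge with $\theta_j\le\sigma u_e$, carrying flow $\theta_j$. If $j>-J$, it also contains, for every pair $a',b'$, the sum of the links returned by $\Fan(j-1,a',Y)$, where $Y$ is $M$ copies of $b'$. Every step of an admissible route has a parallel auxiliary edge whose price is at most $\alpha_j$ times its own.

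Let $g^1,\dots,g^t$ be a cheapest auxiliary path from $a$ to $b$, and give each network edge $e$ the capacity $\max_i|g^i_e|$. A cut separating $a$ from $b$ separates the ends of some $g^i$, so its capacity is at least $\theta_j$. Return a flow of value $\theta_j$ within these capacities. Its congestion is at most $\alpha_j$, and its price is at most that of the path.

\emph{The procedure $\Fan$.} Let $\mathcal R$ be a cheapest admissible family. If its price is zero, then all its routes are empty and zero flows suffice. Otherwise suppose that $\Pi$ is between its price and twice its price. We choose the $M$ links one at a time, maintaining the weights of Lemma~\ref{lem:mwu}, and use the prices
\[
\pi'_e=\frac{\pi_e}{\Pi}+\frac{\bar p_e}{\sigma u_e},\qquad\kappa'=\frac\kappa\Pi .
\]
In step $t$ we call $\Link(j,v,y)$ for every unused $y\in Y$ and keep the cheapest answer. The new price of $\mathcal R$ is at most $2$, and at least $M-t+1$ of its routes end at unused members. So the chosen link has new price at most $2\alpha_j/(M-t+1)$.

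These bounds sum to $O(\alpha_j\log n)$. Hence the original price of the $M$ links is $O(\alpha_j\log n)\,\Pi$, and by Lemma~\ref{lem:mwu} their congestion is $O(\sigma\alpha_j\log n)$. We try all powers of two for $\Pi$, discard the results with congestion above $\alpha_{j+1}$, and return the cheapest remaining one.

All links can be taken with values that are multiples of $\theta_{-J}$, so all numbers have polynomial bit length and polynomially many values of $\Pi$ suffice. Each call makes polynomially many recursive calls, and the depth is $O(q)$.
\end{proof}

\section{A hierarchy of links}

\subsection{Description of the algorithm}

We build sets $T_0,\dots,T_J$ of \emph{tokens}, each located at a vertex, and families $\mathcal L_0,\dots,\mathcal L_J$ of links between tokens. The set $T_0$ has one token at each vertex, and $T_{J+1}=\emptyset$. Let $C_j$ be the total cost of the links in $\mathcal L_0,\dots,\mathcal L_{j-1}$.

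At level $j$ we reset the weights $p$ of Lemma~\ref{lem:mwu} and play the game of Lemma~\ref{lem:krv} on $T_j$. Within a round, let $A$ and $B$ be the still unmatched parts of the two announced sets, and let $s=|A|=|B|$. We repeat the following until $s=0$.
\begin{enumerate}
\item If both $A$ and $B$ contain a \emph{promoted} token (see Step 3), match two such tokens and skip the next two steps. Otherwise, name the sides so that $A$ contains no promoted token.
\item Set the prices
\begin{equation}\label{eq:prices}
\pi_e=\frac{\bar p_e}{u_e}+\frac{\ell_e}{s\theta_j},\qquad\kappa=\frac1{Mk+C_j}.
\end{equation}
Call $\Link(j,a,b)$ for all $a\in A$ and $b\in B$. If $j<J$, also call $\Fan(j,v,A)$ for all $v\in V$. Select the answer with the least price per link, add its links to $\mathcal L_j$, and update $p$.
\item If the answer is from $\Link(j,a,b)$, match $a$ with $b$, and call the link \emph{direct}. If it is from $\Fan(j,v,A)$, create a token of $T_{j+1}$ at $v$. The $M$ tokens reached become its \emph{children} and are promoted for the rest of the game. The $M$ links form a \emph{star}.
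\end{enumerate}
When the game ends, we enlarge the network by the links of the stars.

A token is promoted at most once, so the stars form a forest. The \emph{tree} of a token $a\in T_j$ consists of all star links below it, and has $M^j$ leaves in $T_0$. Every link of $\mathcal L_j$ has both ends in $U_j\triangleq T_j\cup T_{j+1}$. For a real vector $y$ indexed by the tokens, define
\[
\mathcal E(y)\triangleq\sum_{j=0}^J\ \sum_{\{a,b\}\in\mathcal L_j}\theta_j(y_a-y_b)^2 .
\]

\begin{theorem}\label{thm:hierarchy}
With high probability, the following statements hold.
\begin{enumerate}
\item The family of all links has cost $\tO(Mk)$ and congestion $\tO(1)$.
\item Every direct link has length $\tO(1)$, and every star has total length $\tO(M)$.
\item Every token is an end of $\tO(M)$ links.
\item $\theta_j\Var_{U_j}(y)\le\tO(1)\,\mathcal E(y)$ for all $y$ and all $0\le j\le J$.
\end{enumerate}
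\end{theorem}

\subsection{Analysis}

\begin{lemma}\label{lem:tokens}
Suppose that the levels below $j$ have been built and satisfy statement 2. Let $A,B$ be multisets of $s$ tokens of $T_j$, with no token appearing more than twice in total. There is an admissible acyclic family of level-$j$ routes matching $A$ to $B$ with the following properties.
\begin{enumerate}
\item[(a)] Its volume is $\tO(s\theta_j)$, and its occurrences at levels below $j$ cost $\tO(Mk+C_j)$.
\item[(b)] It uses only copies of edges of $G+\Fs$, at most one copy of each, and links in the trees of the tokens of $A$ and $B$. Only the copies can occur at level $j$, and nothing occurs at level $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each token of $A$ sends $\theta_j$ units down its tree, one unit to each leaf. Each token of $B$ collects $\theta_j$ units in the same way. A level-$i$ star link carries $0$, $\theta_i$ or $2\theta_i$ units. By statement 2, each tree contributes volume $\tO(\theta_j)$. The remaining demand $d$ on the leaves has $\|d\|_\infty\le2$ and $\|d\|_1\le2s\theta_j$, and we route it by Lemma~\ref{lem:electrical}.

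The combined flow has congestion at most $2$ and volume $\tO(s\theta_j)$. Apply Lemma~\ref{lem:decompose} to it. Below level $j$, an edge of $\Fs$ has at most $2J$ digits $f_{e,i}$, each less than $M$. A star link has at most one non-zero digit, which is at most $2$ and lies below level $j$. No edge carries as much as $\theta_J$. Both properties follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
We prove statements 1 and 2 by induction on the level $j$. We first claim that, in every execution of Step 2, the selected answer has price $\tO(1/s)$ per link.

Take the $s$ routes of Lemma~\ref{lem:tokens} from $A$ to $B$. If $j<J$, shorten them as follows. Visit the vertices in a topological order of their steps. At a vertex $v$, as long as at least $M$ uncut routes visit $v$, cut $M$ of them at $v$ and discard their parts after $v$. Each such group, reversed, is an admissible family for $\Fan(j,v,A)$. Each uncut route is admissible for a call to $\Link$.

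Fewer than $M$ routes now leave any vertex, so the occurrences at level $j$ cost at most $Mk$. For $j=J$ there are no such occurrences. In both cases the $s$ routes have cost $\tO(Mk+C_j)$, volume $\tO(s\theta_j)$ and loads at most $\sigma u_e$. Their total price under \eqref{eq:prices} is thus $\tO(1)$. Some group or uncut route has price $\tO(1/s)$ per route, and Theorem~\ref{thm:oracle} proves the claim.

The price of a link $g$ is at least $\ell_g/s$, so the claim gives statement 2. While $s$ lies in $[2^t,2^{t+1})$ within one round, we create $O(2^t)$ links, because each link matches or promotes a token that was unmatched when $s$ entered this range. Hence the prices of all links of $\mathcal L_j$ sum to $\tO(1)$. By Lemma~\ref{lem:mwu}, $\mathcal L_j$ has congestion $\tO(1)$. By the choice of $\kappa$, it has cost $\tO(Mk+C_j)$. As there are only $J+1$ levels, statement 1 follows.

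A token has at most one direct link per round, at most one link to a parent and at most $M$ links to children. This gives statement 3.

For statement 4, consider a pair $a,b$ matched at level $j$. Either it is joined by a direct link, or $a$ and $b$ have parents $a',b'\in T_{j+1}$. In the second case, for every $z\in\mathbb R$,
\[
(y_a-y_b)^2\le4\left[(y_a-y_{a'})^2+(y_{a'}-z)^2+(z-y_{b'})^2+(y_{b'}-y_b)^2\right].
\]
Each token lies in $\tO(1)$ matched pairs, and each parent has $M$ children. So Lemma~\ref{lem:krv} gives
\[
\theta_j\Var_{T_j}(y)\le\tO(1)\left(\mathcal E(y)+\theta_{j+1}\Var_{T_{j+1}}(y)\right),
\]
where the last term is absent for $j=J$. Downward induction gives $\theta_j\Var_{T_j}(y)\le\tO(1)\,\mathcal E(y)$. To pass from $T_j$ to $U_j$, pick a child $a$ of each $a'\in T_{j+1}$ and use $(y_{a'}-z)^2\le2(y_{a'}-y_a)^2+2(y_a-z)^2$.
\end{proof}

\section{Sparsifying the hierarchy}

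We now reduce the cost from $\tO(Mk)$ to $O(qk)$. A token may be located at a vertex that is too expensive to reach, so we first replace it by a descendant. For $a\in T_j$, let its \emph{representative} $\rho(a)$ be the descendant in $T_{\max\{j-2,0\}}$ whose tree is cheapest. In particular $\rho(a)=a$ on $T_0$. For $j\ge2$ there are $M^2$ choices, with disjoint trees, and for $j\le2$ the trees are empty. So by Theorem~\ref{thm:hierarchy},
\begin{equation}\label{eq:cheap}
\text{the trees of all representatives have total cost }\tO(k/M).
\end{equation}
We identify $\rho(a)$ with its vertex when convenient.

\subsection{The skeleton}

\begin{lemma}\label{lem:skeleton}
For each $0\le j\le J$ we can compute $Z_j\subseteq E_W$ with $|Z_j|\le4k$, and a spanning tree on $U_j$, such that $R_{Z_j}(\rho(a),\rho(b))\le2M^7/\theta_j$ for every edge $\{a,b\}$ of the tree.
\end{lemma}
\begin{proof}
Let $i=\max\{j-2,0\}$, $\theta=\theta_{i-2}\ge\theta_j/M^4$ and $r=M^7/\theta_j$.

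\emph{The algorithm.} A \emph{connector} between vertices $a$ and $b$ is a set $Z\subseteq E_W$, with cost $|Z|$ and resistance $R_Z(a,b)$. We form a multigraph of connectors. It contains $Z(e)$ for every network edge $e$, so all copies of an edge give the same connector. It also contains $Z(g)$ for every answer $g$ of $\Link(i-2,a,b)$, where $a,b\in V$, $\pi_e=\ell_e$, and $\kappa$ ranges over the powers of two between $n^{-O(q)}$ and $n^{O(q)}$.

For each pair in $U_j$, compute a cheapest path of connectors between their representatives whose resistances sum to at most $2r$. Costs are small integers, so this is a dynamic program. Take a minimum spanning tree on $U_j$ for these costs, and let $Z_j$ be the union of its connectors. The resistance bound follows from the triangle inequality. It remains to exhibit a spanning tree of cost at most $4k$.

\emph{Steps have good connectors.} Consider an admissible level-$(i-2)$ bundle with distinct ends, cost $c$ and volume $\nu$. If $c>0$, take $\kappa$ with $\nu\le\kappa c<2\nu$. If $c=0$, take $\kappa>\alpha\nu$. By Theorem~\ref{thm:oracle}, the answer of $\Link$ has cost at most $3\alpha c$ and volume at most $3\alpha\nu$. By Lemma~\ref{lem:realise}, its connector has resistance $\tO(\nu/\theta^2)$.

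Next consider an edge $e$ that occurs at level at least $i-2$ in an admissible route. Then $u_e\ge\theta/\sigma$, and the occurrence has volume $\nu\ge\theta\ell_e$. By Lemma~\ref{lem:realise}, the connector of $e$ has resistance $\tO(\ell_e/u_e)\le\tO(\nu/\theta^2)$ as well.

\emph{A cheap shallow subgraph.} For $a\in U_j$, let $\rho'(a)=\rho(a)$ if this token is in $T_i$. Otherwise $\rho(a)\in T_{i+1}$, and we let $\rho'(a)$ be one of its children. The star link between them gives a connector of resistance $\tO(M/\theta_i)$. Each token of $T_i$ equals $\rho'(a)$ for at most two tokens $a$, one from $T_j$ and one from $T_{j+1}$.

Initially all tokens of $U_j$ are \emph{active}. While $t\ge2$ of them are active, choose disjoint sets $A,B$ of $\lfloor t/2\rfloor$ active tokens, and apply Lemma~\ref{lem:tokens} at level $i$ to $\rho'(A)$ and $\rho'(B)$. At least half of the routes have volume $\tO(\theta_i)$. Keep these routes, and deactivate the corresponding tokens of $A$. After $O(\log n)$ rounds, one token remains active.

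Call an occurrence \emph{low} if its level is below $i-2$. The low occurrences in all kept routes cost $\tO(Mk)$. Replace each level-$i$ bundle by the one of its $M$ routes whose low occurrences are cheapest. Then do the same for each remaining level-$(i-1)$ bundle. The low occurrences now cost $\tO(k/M)$. Each route has become a walk whose steps are level-$(i-2)$ bundles and edges occurring at levels at least $i-2$.

Replace these steps by their connectors. Each walk then has total resistance $\tO(\theta_i/\theta^2)\le\tO(M^6/\theta_j)$. Let $\mathcal S$ be the set of all connectors used, including those between $\rho(a)$ and $\rho'(a)$. The edges of $\Fs$ contribute at most $k$ to the cost of $\mathcal S$. The star links contribute $\tO(k/M)$ by \eqref{eq:cheap}, and the bundles contribute $\tO(k/M)$. So $\mathcal S$ costs at most $2k$. Every representative is joined in $\mathcal S$ to that of the last active token by a path of total resistance $\tO(M^6/\theta_j)\le r$.

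Take a shortest-path tree of $\mathcal S$ from this root, with resistances as lengths, and list $U_j$ in depth-first order. The tree paths between consecutive representatives have resistance at most $2r$ each, and together they use every connector at most twice. This is a spanning tree on $U_j$ of cost at most $4k$.
\end{proof}

\subsection{Sampling the links}

\begin{theorem}\label{thm:normalised}
Under Assumption~\ref{ass}, we can find in $n^{O(q)}$ time, with probability at least $9/10$, a set $F\subseteq E_W$ with $|F|\le(4J+5)k$ and $\lambda_2(L_{G+F})\ge M^{-14}$.
\end{theorem}
\begin{proof}
Let $Z=Z_0\cup\dots\cup Z_J$. For $x\in\mathbb R^V$ put $y_a=x_{\rho(a)}$, and define the quadratic form
\[
S(x)\triangleq\mathcal E(y)+M^{13}Q_Z(x).
\]
We first show that every link $\{a,b\}\in\mathcal L_j$ satisfies
\begin{equation}\label{eq:leverage}
\theta_j(y_a-y_b)^2\le\tO(M^{-3})\,S(x)\qquad\text{for all }x.
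\end{equation}
If $a'$ is at most $M^3$ edges away from $a$ in the tree of Lemma~\ref{lem:skeleton}, then
\[
\theta_j(y_a-y_{a'})^2\le2M^{10}Q_Z(x)\le2M^{-3}S(x).
\]
This proves \eqref{eq:leverage} when $|U_j|\le M^3$. Otherwise there are at least $M^3$ such tokens $a'$. Let $z$ be the mean of $y$ on $U_j$, and average the inequality $(y_a-z)^2\le2(y_{a'}-z)^2+2(y_a-y_{a'})^2$ over them. By Theorem~\ref{thm:hierarchy},
\[
\theta_j(y_a-z)^2\le2M^{-3}\theta_j\Var_{U_j}(y)+4M^{-3}S(x)\le\tO(M^{-3})\,S(x).
\]
The same holds for $b$, and \eqref{eq:leverage} follows.

Sample every link independently with a suitable probability $p$, where $M^{-3}\le p\le\tO(M^{-3})$. Let $\mathcal E'(y)$ be the part of $\mathcal E(y)$ that comes from sampled links. By \eqref{eq:leverage} and Lemma~\ref{lem:chernoff}, with high probability
\begin{equation}\label{eq:sampled}
\tfrac12S(x)\le p^{-1}\mathcal E'(y)+M^{13}Q_Z(x)\qquad\text{for all }x.
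\end{equation}

For a link $g=\{a,b\}\in\mathcal L_j$, let $P_g$ be the walk that goes up the star links from $\rho(a)$ to $a$, across $g$, and down to $\rho(b)$. It has at most five links, all of level at least $j-2$. A star link lies on the way down from at most two tokens, and a token is an end of $\tO(M)$ links. So every link lies on $\tO(M)$ of these walks.

Let $F$ consist of $Z$ and the sets $Z(g')$ for all $g'\in P_g$ with $g$ sampled. The expected size of $F\setminus Z$ is at most $p\cdot\tO(M)\cdot\tO(Mk)\le k/100$. Thus $|F|\le4(J+1)k+k$ with probability at least $99/100$. All links have length $\tO(M)$, so Lemma~\ref{lem:realise} gives
\[
\mathcal E'(y)\le5M^2\sum_{g\text{ sampled}}\ \sum_{g'\in P_g}\theta_{g'}(\nabla_{g'}x)^2
\le\tO(M^4)\sum_{g':\,Z(g')\subseteq F}\frac{\theta_{g'}}{\ell_{g'}}(\nabla_{g'}x)^2\le\tO(M^4)\,Q_F(x).
\]
With \eqref{eq:sampled} this yields $S(x)\le4M^{13}Q_F(x)$. Finally, for $x\perp\one$, Theorem~\ref{thm:hierarchy} gives
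\[
\|x\|^2=\Var_{T_0}(y)\le\Var_{U_0}(y)\le\tO(1)\,S(x)\le M^{14}Q_F(x).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\ls>0$, so $1/\mathrm{poly}(n)\le\ls\le4$. Let $\Fs$ be an optimal solution, and suppose that we know $\gamma$ with $\ls\Delta/2<\gamma\le\ls\Delta$. Set $D=12\Delta/\gamma$, which lies in $[3,24/\ls]$, and define $M$ as in Section~\ref{sec:flows}.

Suppose first that $\gamma>M$. Solve the \textsf{SDP} of \cite{GB06} approximately, to obtain $t\in[0,1]^{E_W}$ with $\sum_et_e\le k$ and $\lambda_2(L_G+\sum_et_eL_e)\ge\gamma/2$. Select each candidate $e$ independently with probability $t_e$. Since $\|L_e\|=2$, Lemma~\ref{lem:chernoff} gives $\lambda_2\ge\gamma/4$ with high probability. At most $10k$ edges are selected with probability at least $9/10$.

Now let $\gamma\le M$. Multiply all weights by $3/\gamma$. Then $\lambda_2(L_{G+\Fs})\ge3$, and the candidate edges have weight at least $3/M$. Let $\tau=M^{-16}$ and $\xi=M^{-15}$. Form $G'$ from $G$ by keeping each edge of weight $w_e<\tau$ independently with probability $w_e/\tau$, and giving it weight $\tau$. By Lemma~\ref{lem:chernoff}, with high probability
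\[
\tfrac12(L_G+\xi I)\preceq L_{G'}+\xi I\preceq\tfrac32(L_G+\xi I).
\]
The lower bound gives $\lambda_2(L_{G'+\Fs})\ge1$. The diagonal entries of the upper bound show that the degrees of $G'+W$ are at most $9\Delta/\gamma+\xi/2\le D$. So $G'$ satisfies Assumption~\ref{ass}.

Theorem~\ref{thm:normalised} gives a set $F$ of $O(qk)$ edges with $\lambda_2(L_{G'+F})\ge M^{-14}$. By the upper bound, $\lambda_2(L_{G+F})\ge\frac23M^{-14}-\frac13\xi\ge\frac13M^{-14}$. In the original scale this reads $\lambda_2(L_{G+F})\ge\gamma M^{-14}/9$. The claimed bound follows, since $M^{14}=O(\ls^{-1/q}+(\log n)^{14b})$.

To remove the knowledge of $\gamma$, run the algorithm $O(\log n)$ times for each of the $O(\log n)$ relevant powers of two. Discard the runs that get stuck or select more than $(4J+5)k$ edges, and return the remaining set with the largest $\lambda_2$.
\end{proof}

\section{Hardness of approximation}

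We reduce from set cover with bounded set sizes.

\begin{theorem}[\cite{Tre01}]\label{thm:trevisan}
For every sufficiently large constant $B$, it is NP-hard to approximate minimum set cover with sets of size at most $B$ within a factor $\ln B-O(\ln\ln B)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $B\le e^{O(C)}$ so that the factor in Theorem~\ref{thm:trevisan} exceeds $2C$. Let
\[
r=2(B+1),\qquad\delta=\frac1{4r+6},\qquad\Lambda_i=(B+1)^{r-i}\quad(0\le i\le r).
\]
We show that an algorithm as in the theorem gives a $2C$-approximation for set cover. By trying all values, we may assume that the optimal cover size $t$ is known.

\emph{The construction.} For every set $S$ take a path $P_S$ of $\Lambda_0$ candidate edges starting at a common root $o$. The paths are otherwise disjoint. Divide $[0,\Lambda_0]$ into \emph{$i$-intervals} of length $\Lambda_i$, and call the part of a path over an $i$-interval an \emph{$i$-segment}. For $i\ge1$, an $(i-1)$-segment of $P_S$ splits into $i$-segments at $B$ interior points. Assign distinct ones of these points to the elements of $S$.

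For every $1\le i\le r$, every $(i-1)$-interval $I$ and every element $x$, create a \emph{terminal} of level $i$. Its \emph{ports} are the points assigned to $x$ over $I$, one on each path $P_S$ with $x\in S$. Each vertex is a port of at most one terminal. Add one more vertex $o'$. Let $N$ be the number of vertices so far, and put $\mu=(6N)^4$ and $\varepsilon=\mu^{-r-1}$. The base graph has the following edges.
\begin{itemize}
\item A level-$i$ terminal is joined to each of its ports with weight $\mu^{-i}$, and to $\mu^{r+1-i}$ new leaves with weight $\varepsilon$.
\item The vertex $o'$ is joined to $o$ with weight $1$. It is joined with weight $\varepsilon$ to all other path vertices and to $\mu^r$ new leaves.
\end{itemize}
Set $k=t\Lambda_0$ and $\Delta=N$. The instance has polynomial size, and $\mu^r\le n\le\mu^{r+1}$.

\emph{The optimum is large.} Add the paths of an optimal cover, and let $L$ be the resulting Laplacian. The effective resistance to $o$ is at most $2\mu^i$ from a level-$i$ terminal, at most $1$ from $o'$, and at most $2/\varepsilon$ from a path vertex. For a leaf $v$ with neighbour $v'$, use $(y_v-y_o)^2\le2(y_v-y_{v'})^2+2(y_{v'}-y_o)^2$. The first terms sum to at most $(2/\varepsilon)\,y^\intercal Ly$. Apart from them, each of the $N$ original vertices contributes, together with its leaves, at most $(6/\varepsilon)\,y^\intercal Ly$ to $\sum_v(y_v-y_o)^2$. Hence $\ls\Delta\ge\varepsilon/(8N)$, and so $\ls\ge\mu^{-r-2}$.

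The algorithm therefore returns a set $F$ with $|F|\le Ct\Lambda_0$ that achieves
\begin{equation}\label{eq:achieved}
\lambda_2\ge\left(\frac{\ls}{n}\right)^{\delta}\ls\Delta\ge\mu^{-1/2}\cdot\frac{\varepsilon}{8N}>\frac{4N\varepsilon}{\mu}.
\end{equation}

\emph{Every terminal is served.} An $i$-segment \emph{serves} a level-$i$ terminal if it is contained in $F$ and ends at a port of the terminal. Suppose that some level-$i$ terminal is not served. Let $X$ consist of the terminal, its leaves, and all vertices reachable from its ports along $F$.

Apart from these ports, the path vertices in $X$ lie strictly inside $i$-segments, so they can only be ports of terminals of level greater than $i$. No edge of $F$ leaves $X$. At most $2N$ base edges leave $X$, each of weight at most $\mu^{-i-1}$. Both $X$ and its complement have at least $\mu^{r+1-i}$ vertices. Using the indicator of $X$ as a test vector,
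\[
\lambda_2\le2N\mu^{-i-1}\left(\frac1{|X|}+\frac1{|V\setminus X|}\right)\le\frac{4N\varepsilon}{\mu},
\]
whatever the weights on $F$ are. This contradicts \eqref{eq:achieved}.

\emph{Extracting a cover.} For every interval $I$ of every level, let $\mathcal S_I$ be the family of sets whose segment over $I$ is contained in $F$. Extend $\mathcal S_I$ to a cover by adding one set for each uncovered element. Output the smallest of these covers, and let $t'$ be its size. Then every $\mathcal S_I$ leaves at least $t'-|\mathcal S_I|$ elements uncovered.

Let $m_i$ be the total length of the $i$-segments contained in $F$. Fix an $(i-1)$-interval $I$. For every element not covered by $\mathcal S_I$, its terminal is served by an $i$-segment whose enclosing $(i-1)$-segment is not contained in $F$. An $i$-segment serves at most two terminals. Summing over the $(i-1)$-intervals,
\[
m_i-m_{i-1}\ge\frac{\Lambda_i}2\sum_I\left(t'-|\mathcal S_I|\right)=\frac{t'\Lambda_0-m_{i-1}}{r}.
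\]
Hence $|F|\ge m_r\ge\left(1-(1-1/r)^r\right)t'\Lambda_0\ge t'\Lambda_0/2$. It follows that $t'\le2Ct$, as required.
\end{proof}

\end{document}
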